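\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{url}
\usepackage{times}

\newcommand{\zee}{\mathbb{Z}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\term}[1]{\emph{#1}}
\def\jsj{\textsc{JSJ}}
\def\hnn{\textsc{HNN}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Virtual limit groups]{Virtual limit groups:\\
  aligning splittings along resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{limit group, graph of free groups, JSJ, line pattern,
  conformal dimension}

\subjclass[2020]{Primary: 20F65; Secondary: 20E06, 20E08, 20F67}

\begin{document}

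\begin{abstract}
  We show that a hyperbolic graph of free groups with cyclic edge groups
  need not be virtually a limit group, answering a question of D.~Wise in
  the negative. Our example is not even quasi-isometric to a limit group.
  We give linear conditions for such a group to be, and not to be,
  virtually a limit group, and apply them to random edge words.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A hyperbolic limit group can be dismantled by splitting it repeatedly over
trivial and infinite cyclic subgroups, and the process stops after finitely
many steps~\cite{km,sela}. A hierarchy of this kind does not make a
hyperbolic group a limit group, the standard example being the closed
surface group of Euler characteristic $-1$. That group does contain a limit
group with index two, and Wise suggested that this is the general pattern:
the hyperbolic groups with a finite cyclic hierarchy might be exactly the
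hyperbolic groups which are virtually limit groups
\cite[Section~1.4]{wise::virtual}. We quote the suggestion from Carrasco and
Mackay~\cite{cm}, who gave it a geometric meaning. They proved that, free
groups aside, a torsion-free hyperbolic group has such a hierarchy if and
only if its boundary has conformal dimension one. A positive answer would
therefore identify an analytic condition on the boundary with an algebraic
one.

\begin{definition}
  A finitely generated group is a \term{limit group} if each of its finite
  subsets is mapped injectively by some homomorphism to a free group. A
  \term{virtual limit group} is a group with a limit group of finite index.
\end{definition}

The object of this paper is to show that the answer is negative, already for
a single \hnn\ extension of a free group.

\begin{theorem}[Not a virtual limit group]
  \label{thr:main}
  The group
  \[
    G=\langle a,b,t\mid tat^{-1}=a^2b^2ab^{-1}a^2b^{-1}ab^2\rangle
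  \]
  is torsion-free, one-ended and hyperbolic, and $\partial G$ has conformal
  dimension one. If $H$ is a hyperbolic group with $\partial H$
  homeomorphic to $\partial G$, then $H$ is not a limit group, and $H$ does
  not act freely on an $\real^n$--tree for any $n$.

  In particular $G$ is not a virtual limit group, and no limit group is
  quasi-isometric to $G$.
\end{theorem}

The obstruction is one half of a general criterion, for which we need some
notation.

\begin{definition}[Graph of free groups]
  \label{def:gofg}
  In this paper a \term{graph of free groups} $\Delta$ consists of the
  following.
  \begin{itemize}
  \item A finite connected graph with at least one edge. Its set of oriented
    edges is $\E$, reversal is $h\mapsto\bar h$, and $\E_u$ is the set of
    oriented edges issuing from a vertex $u$.
  \item For each vertex $u$, a free group $F_u$ with a finite basis of at
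    least two elements. Its Cayley tree is $T_u$.
  \item For each $h\in\E_u$, a nontrivial cyclically reduced word
    $w_h\in F_u$ which is not a proper power. For distinct $h,h'\in\E_u$ we
    require that $w_h$ not be conjugate to $w_{h'}^{\pm1}$.
  \end{itemize}
  The group $G(\Delta)$ is the fundamental group of the graph of groups in
  which $w_h$ is identified with $w_{\bar h}$ for every $h$.
\end{definition}

\begin{definition}[Cut; cone; balanced]
  \label{def:cone}
  A \term{cut} of a tree $T$ is a partition $\sigma$ of $\partial T$ into
  two nonempty clopen sets. It \term{separates} a line if the two ends of
  the line lie in different sets. For $h\in\E_u$, let $\LL_h$ be the set of
  translates in $T_u$ of the axis of $w_h$, and let $n_h(\sigma)$ be the
  number of lines of $\LL_h$ separated by $\sigma$. The \term{cone} at $u$
  is the closed convex cone $P_u\subset\real^{\E_u}$ generated by the
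  vectors $(n_h(\sigma))_{h\in\E_u}$.

  A vector $x\in\real^{\E}$ is \term{balanced} if $x_h=x_{\bar h}$ for all
  $h$, and its restriction to $\E_u$ lies in $P_u$ for all $u$. It is
  \term{strictly balanced} if in addition each restriction lies in the
  interior of $P_u$.
\end{definition}

We also use a nondegeneracy condition, called \term{filling}
(Definition~\ref{def:filling}). It holds, for instance, if at each vertex
$u$ every reduced word of length three occurs in one of the cyclic words
$w_h^{\pm1}$, $h\in\E_u$.

\begin{theorem}[Balance criterion]
  \label{thr:criterion}
  Let $\Delta$ be a graph of free groups.
  \begin{enumerate}
  \item If there is a strictly balanced vector then $G(\Delta)$ is a virtual
    limit group.
  \item If $\Delta$ is filling and the only balanced vector is $0$, then no
    finite index subgroup of $G(\Delta)$ is a limit group or acts freely on
    an $\real^n$--tree.
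  \end{enumerate}
\end{theorem}

For a single loop the cone lies in the plane, and the theorem reads as
follows.

\begin{corollary}[\hnn\ extensions]
  Let $\Delta$ be a filling graph of free groups with one vertex and one
  edge $h$. Let $\lambda_-$ and $\lambda_+$ be the infimum and supremum of
  $n_h(\sigma)/n_{\bar h}(\sigma)$ over all cuts. Then $G(\Delta)$ is a
  virtual limit group if $\lambda_-<1<\lambda_+$, and is not one if
  $1\notin[\lambda_-,\lambda_+]$.
\end{corollary}

We do not decide the borderline case, in which there are nonzero balanced
vectors but no strictly balanced ones. Nor do we attempt to classify the
virtual limit groups among groups with longer hierarchies.

Theorem~\ref{thr:main} does not depend on an accident in the choice of the
relator. The \term{modulus} of a cycle $h_1,\dotsc,h_m$ in $\Delta$ is
$\prod_i|w_{h_i}|/|w_{\bar h_i}|$.

\begin{theorem}[Random edge words]
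  \label{thr:random}
  If every cycle of $\Delta$ has modulus one, for instance if the underlying
  graph is a tree, then $G(\Delta)$ is a virtual limit group.

  Conversely, fix a graph, the ranks of the vertex groups, and $\epsilon>0$.
  Prescribe the lengths $|w_h|$ so that some embedded cycle has modulus at
  least $1+\epsilon$, and choose the $w_h$ independently and uniformly among
  cyclically reduced words of those lengths. Then the probability that
  $G(\Delta)$ is a virtual limit group tends to $0$ as
  $\min_h|w_h|\to\infty$.
\end{theorem}

Our descent along a resolution is in the spirit of Louder's work on Krull dimension~\cite{louder}. He
follows a splitting along a sequence of maps between limit groups, and uses
a numerical invariant to force it to line up with the splittings of the
later terms. Where a splitting is preserved, he turns it into a strict
homomorphism. Here the sequence is the resolution supplied by a tower of
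extensions of centralizers, and the invariant is the vector of total
translation lengths of the edge groups. This vector is always balanced. If
it is forced to vanish, the vertex groups stay aligned with every term of
the resolution, down to the free group at the bottom, which is absurd
(Section~\ref{sec:aligning}). If instead it can be chosen strictly balanced,
a finite index subgroup has a strict homomorphism to a free group
(Section~\ref{sec:strict}). The difficulty is to control all finite index
subgroups at once, and cuts do this because they do not change on passing to
a finite index subgroup.

Several other ingredients come from earlier work. Counting the lines
separated by a cut is the basic tool in Cashen and Macura's study of line
patterns~\cite{cashen}, and the rigidity argument in
Section~\ref{sec:boundary} is an elementary instance of theirs. Unequal
lengths at the two ends of an edge are the difficulty overcome by Hsu and
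Wise in cubulating these groups~\cite{hsu}. The use of square complexes in
Proposition~\ref{prop:equal} is Wise's method~\cite{wise::figure8}, and we
claim no novelty for that proposition or for the first sentence of
Theorem~\ref{thr:random}, which follows from it. Comparing a random word
with the uniform measure on lines is familiar from~\cite{kks}. What we need
in Section~\ref{sec:random} is an estimate which is uniform over all cuts.

\section{Preliminaries}
\label{sec:preliminaries}

This section lists the results we quote and fixes the class of groups to
which the obstruction applies. Actions on simplicial trees are without
inversions, and $\real^n$ is ordered lexicographically.

\begin{theorem}[Towers (\cite{km}; see also \cite{cg})]
  \label{thr:tower}
  Every limit group embeds in the last term of a sequence
  $\Gamma_0,\dotsc,\Gamma_k$, where $\Gamma_0$ is free and
  \[
    \Gamma_i=\langle\Gamma_{i-1},s_i\mid[s_i,C_i]=1\rangle
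  \]
  for some abelian subgroup $C_i<\Gamma_{i-1}$.
\end{theorem}

Killing $s_i$ gives a retraction $\rho_i\colon\Gamma_i\to\Gamma_{i-1}$,
which is injective on every conjugate of $\Gamma_{i-1}$.

\begin{lemma}[\cite{baumslag}]
  \label{lem:baumslag}
  Let $u,u_1,\dotsc,u_k$, $k\geq1$, be elements of a free group, with each
  $u_i\neq1$ and $[u_i,u_{i+1}]\neq1$. Then $u_1^N\dotsm u_k^Nu\neq1$ for
  all large $N$.
\end{lemma}

In the Bass--Serre tree of a graph of free groups, segments of length two
have trivial stabilizer. Hence $G(\Delta)$ is a torsion-free hyperbolic
group, by the combination theorem~\cite{bf::combination}.

\begin{theorem}[Finite covers]
  \label{thr:covers}
  {\ }
  \begin{enumerate}
  \item \textup{(\cite{wise::figure8})} Finitely generated subgroups of
    $G(\Delta)$ are separable.
  \item \textup{(\cite{agol})} A compact nonpositively curved square complex
    with hyperbolic fundamental group has a finite cover whose hyperplanes
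    are embedded, two-sided, and do not directly self-osculate.
  \end{enumerate}
\end{theorem}

An action of a free group on an $\real$--tree is \term{very small} if
stabilizers of nondegenerate arcs are cyclic or trivial and are closed under
taking roots when nontrivial, and tripod stabilizers are trivial. The next
theorem is used only for the assertions about $\real^n$--trees.

\begin{theorem}[Cohen--Lustig, Bestvina--Feighn; see \cite{horbez}]
  \label{thr:verysmall}
  The translation length function of a very small action of a finitely
  generated nonabelian free group is a pointwise limit of translation length
  functions of free actions on simplicial metric trees.
\end{theorem}

\begin{theorem}[\cite{bowditch}; see also {\cite[Theorem~9.18]{gl}}]
  \label{thr:bowditch}
  Let $H$ be a one-ended hyperbolic group whose boundary is not a circle.
  Let $J(H)$ be the tree of cylinders of a \jsj\ tree of $H$ over virtually
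  cyclic subgroups. Then $H\backslash J(H)$ is finite and the vertex
  stabilizers are quasiconvex. If $H'$ is another hyperbolic group, every
  homeomorphism $\partial H\to\partial H'$ induces an isomorphism
  $J(H)\to J(H')$, and matches the limit sets of the stabilizers of
  corresponding vertices.
\end{theorem}

Let $G=G(\Delta)$ and let $B$ be its Bass--Serre tree. The \term{type} of a
vertex or oriented edge of $B$ is its image in $\Delta$. The stabilizer of a
vertex $v$ of type $u$ acts on a copy $T_v$ of $T_u$. The edges of type $h$
issuing from $v$ are in bijection with the lines in the copy $\LL_{v,h}$ of
$\LL_h$.

\begin{definition}[Modeled on $\Delta$]
  A group $H$ is \term{modeled on $\Delta$} if it acts on $B$, preserving
  types and with finite quotient, and each vertex stabilizer $H_v$ acts
  freely and cocompactly on $T_v$ so that the bijection between edges at $v$
  and lines in $T_v$ is equivariant.
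\end{definition}

Every finite index subgroup of $G$ is modeled on $\Delta$. If $H$ is modeled
on $\Delta$ then each $H_v$ is a finitely generated nonabelian free group.
Each edge stabilizer $H_e$ is infinite cyclic, and at either end of $e$ it
is the full stabilizer of the corresponding line.

\section{Counting separated lines}
\label{sec:cuts}

Let $T$ be a regular tree of valence $D\geq4$. We attach a size to each cut
of $T$ and compare it with the number of lines the cut separates. For a set
$\MM$ of lines, this number is written $n_{\MM}(\sigma)$.

The \term{shadow} of an oriented edge is the set of ends lying beyond it. An
\term{exit} of a finite subtree $\tau$ is an edge which starts in $\tau$ and
ends outside it. A \term{core} of a cut $\sigma$ is a minimal nonempty finite
subtree such that the shadow of each exit lies in one side of $\sigma$. Cores
exist by compactness. We fix a core $\tau$ for each cut, and color each exit
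by the side containing its shadow.

A \term{crossing segment} is a segment whose two extreme edges are exits of
different colors. A line is separated by $\sigma$ if and only if it contains
a crossing segment, and it then contains exactly one.

A vertex of $\tau$ is \term{mixed} if it has exits of both colors. By
minimality, every vertex of valence at most one in $\tau$ is mixed. A
\term{switch} is an edge of $\tau$ joining two unmixed vertices of valence
two whose exits have different colors.

\begin{definition}[Size of a cut]
  If $\tau$ is a point then $|\sigma|=1$. Otherwise
  \[
    |\sigma|=2\nu_1+\nu_2+\nu_3,
  \]
  where $\nu_1$ is the number of leaves of $\tau$, $\nu_2$ is the number of
  mixed vertices of valence two, and $\nu_3$ is the number of switches.
\end{definition}

We \term{mark} the vertices of $\tau$ whose valence is not two, the mixed
vertices, and one endpoint of each switch.

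\begin{lemma}
  \label{lem:size}
  {\ }
  \begin{enumerate}
  \item There are at most $|\sigma|$ marked vertices, and every line
    separated by $\sigma$ contains one. Thus if at most $C$ lines of $\MM$
    pass through any vertex, then $n_{\MM}(\sigma)\leq C|\sigma|$.
  \item There are at least $|\sigma|$ crossing segments of length two or
    three.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both statements are clear if $\tau$ is a point. Otherwise $\tau$ has fewer
  branch vertices than leaves, which bounds the number of marked vertices.
  Suppose a line meets $\tau$ but contains no marked vertex. Then all its
  vertices in $\tau$ are unmixed and of valence two, and it contains no
  switch. All exits at these vertices have the same color, so the line is
  not separated.

  A leaf has at least three exits, not all of one color, so it is the
  midpoint of at least two crossing segments of length two. A mixed vertex
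  of valence two is the midpoint of at least one. A switch is the middle
  edge of a crossing segment of length three.
\end{proof}

\begin{definition}[Filling]
  \label{def:filling}
  A graph of free groups is \term{filling} if there is $c>0$ such that
  $\sum_{h\in\E_u}n_h(\sigma)\geq c|\sigma|$ for every vertex $u$ and every
  cut $\sigma$ of $T_u$.
\end{definition}

The sufficient condition for filling given in the introduction follows from
Lemma~\ref{lem:size}(2). We now treat the example. Let $T$ be the Cayley tree
of $\langle a,b\rangle$, let
\[
  w=a^2b^2ab^{-1}\cdot a^2b^{-1}ab^2,
\]
and write $n_a$ and $n_w$ for the numbers of separated translates of the axes
of $a$ and $w$. An \term{edge cut} is the partition given by the two shadows
of an edge.

\begin{lemma}[The example]
  \label{lem:example}
  The word $w$ is not a proper power, and every cut satisfies
  \[
    n_w(\sigma)\geq2|\sigma|\geq2n_a(\sigma).
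  \]
  Moreover $n_a(\sigma)+n_w(\sigma)$ equals $6$ for the cut of a $b$--edge,
  equals $7$ for the cut of an $a$--edge, and is at least $8$ for all other
  cuts.
\end{lemma}

\begin{proof}
  Up to inversion the reduced words of length two are
  \[
    aa,\quad ab,\quad bb,\quad ba,\quad ab^{-1},\quad b^{-1}a,
  \]
  and each occurs exactly twice in the cyclic word $w$. So if $w$ were a
  proper power it would be a square, but its two halves differ. It follows
  that each segment of length two lies on exactly two $w$--lines, and each
  edge on exactly six. Each vertex lies on one $a$--line, so
  $n_a(\sigma)\leq|\sigma|$ by Lemma~\ref{lem:size}.

  Suppose $\tau$ is a point. If its four exits are divided as one against
  three, then $\sigma$ is an edge cut and $n_w(\sigma)=6$. In this case
  $n_a(\sigma)$ is $1$ for an $a$--edge and $0$ for a $b$--edge. If they are
  divided as two against two, then $n_w(\sigma)=8$.

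  Suppose $\tau$ is not a point. Each leaf is the midpoint of two crossing
  segments of length two, which account for four separated $w$--lines. Each
  mixed vertex of valence two accounts for two. Of the six $w$--lines
  through a switch, two continue in $\tau$ at one endpoint and two at the
  other. So at least two leave $\tau$ at both endpoints, and these are
  separated. The lines counted are distinct, because their intersections
  with $\tau$ tell us where they were counted. Hence
  $n_w(\sigma)\geq4\nu_1+2\nu_2+2\nu_3=2|\sigma|$. This is at least $8$,
  since $\nu_1\geq2$.
\end{proof}

The graph of free groups in Theorem~\ref{thr:main} is therefore filling. Its
cone lies in $\{x_w\geq2x_a\geq0\}$, so its only balanced vector is $0$.

\section{Aligning vertex groups}
\label{sec:aligning}

In this section we prove the following, which contains
Theorem~\ref{thr:criterion}(2).

\begin{theorem}
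  \label{thr:obstruction}
  Suppose that $\Delta$ is filling and that its only balanced vector is $0$.
  Then a group modeled on $\Delta$ is not a limit group, and does not act
  freely on an $\real^n$--tree.
\end{theorem}

Call a tree acted on by a finitely generated free group \term{admissible} if
it is either a simplicial tree with cyclic or trivial edge stabilizers, or a
very small $\real$--tree.

\begin{proposition}[Alignment]
  \label{prop:alignment}
  Let $\Delta$ be as in Theorem~\ref{thr:obstruction} and let $H$ be modeled
  on $\Delta$. Let $\ell\colon H\to\real$ be constant on conjugacy classes.
  Suppose that the restriction of $\ell$ to each vertex group $H_v$ is the
  translation length function of an admissible $H_v$--tree. Then $\ell$
  vanishes on every $H_v$.
\end{proposition}

We first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem~\ref{thr:obstruction}]
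  Suppose $H$ is a limit group. Embed it in $\Gamma_k$ as in
  Theorem~\ref{thr:tower}, and let $f_i\colon H\to\Gamma_i$ be the
  composition of the embedding with $\rho_k,\dotsc,\rho_{i+1}$. We show by
  downward induction that $f_i$ is injective on every $H_v$. This holds for
  $i=k$.

  Suppose it holds for some $i>0$. Let $H$ act through $f_i$ on the
  Bass--Serre tree of $\Gamma_i$, regarded as an \hnn\ extension of
  $\Gamma_{i-1}$. The stabilizer in $H_v$ of an edge embeds in $C_i$. It is
  thus an abelian subgroup of a free group, and the tree is admissible for
  $H_v$. By Proposition~\ref{prop:alignment} every element of $H_v$ is
  elliptic. Being finitely generated, $H_v$ fixes a vertex. So $f_i(H_v)$
  lies in a conjugate of $\Gamma_{i-1}$, on which $\rho_i$ is injective.
  This completes the induction.

  Now let $H$ act through $f_0$ on a Cayley tree of $\Gamma_0$. Each $H_v$
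  acts freely, contradicting Proposition~\ref{prop:alignment}.

  Next suppose that $H$ acts freely on an $\real^n$--tree $X$. Let $j\geq1$
  be least such that the convex subgroup $\real^j$ contains the translation
  lengths of all elements of all vertex groups. Let $\ell(g)$ be the
  coordinate of the translation length of $g$ corresponding to
  $\real^j/\real^{j-1}$. We use the standard construction of killing
  infinitesimals; see~\cite{guirardel}. Since $H_v$ is finitely generated, it
  preserves an $\real^j$--subtree of $X$. Identifying points of this subtree
  whose distance lies in $\real^{j-1}$ gives an $\real$--tree $S_v$ with
  length function $\ell|_{H_v}$.

  The tree $S_v$ is very small. Indeed, if $g\neq1$ is elliptic in $S_v$,
  its fixed set is the image of the part of its axis in the subtree. This
  set contains no tripod and is the same for all nontrivial powers of $g$.
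  If two elements fix a common nondegenerate arc, their axes in $X$ overlap
  in a segment infinitely longer than their translation lengths. Their
  commutator then fixes a point of $X$, so they commute.
  Proposition~\ref{prop:alignment} now contradicts the choice of $j$.
\end{proof}

The proposition rests on the fact that lengths in admissible trees are
averages of counts across cuts. Let $V$ act freely and cocompactly on a
regular tree $T$ of valence at least four. A \term{pattern} is a finite union
of $V$--orbits of axes of nontrivial elements. Given a pattern $\MM$ and a
translation length function $\ell$ on $V$, put
\[
  \ell(\MM)=\sum_{L\in V\backslash\MM}\ell(g_L),
\]
where $g_L$ generates the stabilizer of $L$.

\begin{lemma}[Lengths lie in the cone]
  \label{lem:cone}
  Let $\MM_1,\dotsc,\MM_k$ be patterns, and let $\ell$ be the length function
  of an admissible $V$--tree $S$. Then $(\ell(\MM_i))_i$ lies in the closed
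  convex cone generated by the vectors $(n_{\MM_i}(\sigma))_i$, where
  $\sigma$ ranges over the cuts of $T$.
\end{lemma}

\begin{proof}
  Suppose first that $S$ is simplicial, with edges of length one. Say that a
  line $L$ \term{crosses} an edge $e$ of $S$ if $g_L$ is hyperbolic in $S$
  and its axis contains $e$. Let $c_i(e)$ be the number of $V_e$--orbits of
  lines of $\MM_i$ crossing $e$. Counting the $V$--orbits of pairs $(L,e)$ in
  two ways gives
  \begin{equation}
    \label{eq:count}
    \ell(\MM_i)=\sum_{e}c_i(e),
  \end{equation}
  where $e$ runs over representatives of the $V$--orbits of edges. It
  suffices to show that each vector $(c_i(e))_i$ lies in the cone.

  Choose an equivariant map from the vertices of $T$ to the vertices of $S$.
  Let $A$ be the set of vertices sent to a chosen side of $e$, and let
  $\delta A$ be the set of edges of $T$ with exactly one endpoint in $A$.
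  Then $A$ is $V_e$--invariant, and $\delta A$ consists of finitely many
  $V_e$--orbits. If $V_e\neq1$, let $L_0$ be its axis in $T$. The line $L_0$
  does not cross $e$, since its stabilizer is elliptic in $S$.

  Any other line $L$ of a pattern contains only finitely many edges of
  $\delta A$. So each of its ends is eventually inside or eventually outside
  $A$. We claim that $L$ crosses $e$ exactly when one end is inside and the
  other outside. This is clear if $g_L$ is hyperbolic in $S$. Suppose $g_L$
  fixes a vertex $y$, and let $z$ be any vertex of $S$. If $e$ separates $y$
  from $g_L^mz$, then $g_L^{-m}e\subset[y,z]$. This happens for only finitely
  many $m$, because $\langle g_L\rangle\cap V_e=1$. Both ends of $L$ are
  therefore eventually mapped to the side of $e$ containing $y$, and the
  claim follows.

  If $V_e=1$ then $\delta A$ is finite, so $A$ partitions $\partial T$ into
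  two clopen sets. Either one of them is empty and all $c_i(e)$ vanish, or
  they form a cut $\sigma$ with $n_{\MM_i}(\sigma)=c_i(e)$.

  If $V_e\cong\zee$, let $I_N\subset L_0$ be a segment whose vertices make up
  $N$ consecutive fundamental domains for $V_e$. Let $U_N$ be the subtree of
  points whose nearest point on $L_0$ lies in $I_N$. Exactly two edges leave
  $U_N$. The set $A\cap U_N$ has finite coboundary, and so defines a
  partition $\sigma_N$ of $\partial T$ into clopen sets. Apart from the
  boundedly many lines of $\MM_i$ through those two edges, a line is
  separated by $\sigma_N$ if and only if it lies in $U_N$ and crosses $e$.
  Each $V_e$--orbit of lines crossing $e$ has $N+O(1)$ members in $U_N$.
  Hence $n_{\MM_i}(\sigma_N)/N\to c_i(e)$ for every $i$.

  For a simplicial metric tree, weight the terms of~\eqref{eq:count} by the
  lengths of the edges. The very small case then follows from
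  Theorem~\ref{thr:verysmall}, as the cone is closed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alignment}]
  For an oriented edge $e$ of $B$, let $\ell(e)$ be the value of $\ell$ on a
  generator of $H_e$. For $h\in\E$, let $x_h$ be the sum of $\ell(e)$ over
  representatives of the $H$--orbits of oriented edges of type $h$.
  Reversing edges shows that $x_h=x_{\bar h}$. Grouping edges by their
  initial vertices shows that for $h\in\E_u$
  \[
    x_h=\sum_v\ell(\LL_{v,h}),
  \]
  where $v$ runs over representatives of the $H$--orbits of vertices of type
  $u$. By Lemma~\ref{lem:cone}, applied to $H_v$ acting on $T_v$, each vector
  $(\ell(\LL_{v,h}))_{h\in\E_u}$ lies in $P_u$. Thus $x$ is balanced, and so
  $x=0$. All the summands are nonnegative, so $\ell(\LL_{v,h})=0$ for all $v$
  and $h$.

  Let $g\in H_v$ be nontrivial and let $\MM$ be the $H_v$--orbit of its axis.
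  Boundedly many lines of $\MM$ pass through each vertex of $T_v$. By
  Lemma~\ref{lem:size} and the filling hypothesis, there is $C$ such that
  $n_{\MM}(\sigma)\leq C\sum_hn_h(\sigma)$ for all cuts. Applying
  Lemma~\ref{lem:cone} to the patterns $\MM$ and $\LL_{v,h}$ together gives
  $\ell(\MM)\leq C\sum_h\ell(\LL_{v,h})=0$. Hence $\ell(g)=0$.
\end{proof}

\section{Strict homomorphisms from balanced vectors}
\label{sec:strict}

We turn to Theorem~\ref{thr:criterion}(1). Say that a vector
$x\in\real^{\E_u}$ is \term{realized} if some finite index subgroup
$F'_u<F_u$ acts freely and cocompactly on a simplicial metric tree, with
rational edge lengths, in the following way: for all $h\in\E_u$ and $m>0$,
every element of $F'_u$ conjugate in $F_u$ to $w_h^m$ has translation length
$mx_h$.

\begin{proposition}[Equal lengths]
  \label{prop:equal}
  Suppose $x\in\real^{\E}$ satisfies $x_h=x_{\bar h}$ for all $h$, and its
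  restriction to each $\E_u$ is realized. Then $G=G(\Delta)$ is a virtual
  limit group.
\end{proposition}

\begin{proof}
  By Theorem~\ref{thr:covers}(1) there is a normal subgroup $G'$ of finite
  index in $G$ with $G'\cap F_u<F'_u$ for all $u$. The vertex groups of $G'$
  act freely on the given trees, and a generator of an edge group of $G'$ has
  the same translation length at both ends of its edge. So $G'$ is the
  fundamental group of a space built from finite metric graphs and
  cylinders, where the two boundary circles of each cylinder are attached
  along immersed loops of equal length. After scaling and subdividing, this
  is a compact nonpositively curved square complex. Call the edges in the
  graphs \term{horizontal}. Each square has exactly two horizontal sides, and
  they are opposite.

  Let $Y$ be a finite cover given by Theorem~\ref{thr:covers}(2), and let
  $H=\pi_1(Y)$. Let $\Phi$ be the free group on the hyperplanes dual to
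  horizontal edges, each given a transverse orientation. Send each horizontal
  edge to its hyperplane, or the inverse according to orientation, and all
  other edges to $1$. This defines a homomorphism $f\colon H\to\Phi$. There
  is no direct self-osculation, so each vertex graph of $Y$ immerses in the
  rose of $\Phi$. Thus $f$ is injective on every vertex group of $H$.

  It remains to check that $f$ is strict, that is, that its compositions with
  Dehn twists discriminate $H$. This is a case of a standard criterion
  (see~\cite{sela,louder}), and the proof is short. Choose a generator $c(e)$
  of $H_e$ for every oriented edge $e$ of $B$, so that
  $c(\bar e)=c(e)^{-1}$ and $c(ge)=gc(e)g^{-1}$ for $g\in H$. Fix a vertex
  $v$ of $B$. If $e_1,\dotsc,e_k$ is the geodesic from $v$ to $gv$, put
  \[
    \phi_N(g)=c(e_1)^N\dotsm c(e_k)^Ng.
  \]
  The product of the $c(e_i)^N$ is unchanged by inserting backtracks in the
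  path, so $\phi_N$ is an endomorphism of $H$. Consecutive edges
  $e_i,e_{i+1}$ correspond to distinct lines at their common vertex. Hence
  $c(e_i)$ and $c(e_{i+1})$ do not commute, and neither do their images under
  $f$. Let $g\neq1$. If $k\geq1$ then $f\phi_N(g)\neq1$ for all large $N$, by
  Lemma~\ref{lem:baumslag}. If $k=0$ then $f\phi_N(g)=f(g)\neq1$. So $H$ is a
  limit group.
\end{proof}

If all cycles have modulus one, there are positive rationals $\lambda_u$ such
that the numbers $x_h=\lambda_u|w_h|$, $h\in\E_u$, satisfy $x_h=x_{\bar h}$.
They are realized by rescaled Cayley trees, which proves the first sentence
of Theorem~\ref{thr:random}.

In general the cuts which add up to a balanced vector cross their own
translates, so they do not define a tree. We spread them out in a finite
cover, in such a way that every line still meets them with the right
frequency.

\begin{lemma}[Realizing the interior]
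  \label{lem:realize}
  Every rational point $x$ in the interior of $P_u$ is realized.
\end{lemma}

\begin{proof}
  Write $F=F_u$ and $T=T_u$. Choose cuts $\sigma_1,\dotsc,\sigma_J$ such that
  $x$ is in the interior of the cone generated by the vectors
  $(n_h(\sigma_j))_h$, and let $\tau_j$ be their cores.

  By Hall's theorem~\cite{hall}, each $w_h$ belongs to a basis of a finite
  index subgroup. Choose a normal subgroup $F_1$ of finite index in $F$ which
  is contained in all these subgroups, and is so deep that every translate of
  every $\tau_j$ embeds in $Y_1=F_1\backslash T$. The lines of the $\LL_h$
  project to finitely many immersed loops in $Y_1$, which we call
  \term{elevations}. By the choice of $F_1$ and its normality, each elevation
  is nonzero in $\mathrm{H}_1(Y_1;\zee)$. So some homomorphism
  $\psi\colon F_1\to\zee$ is nonzero on all of them. Let $p$ be a large prime
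  dividing none of these values, and let $Y_2\to Y_1$ be the $p$--fold cover
  defined by $\psi$ modulo $p$. Each elevation $\gamma_1$ is covered by a
  single loop $\gamma_2$ in $Y_2$, with degree $p$.

  For each vertex $y=F_1g$ of $Y_1$ and each $j$, let $\tau_{y,j}\subset Y_1$
  be the image of $g\tau_j$. It has $p$ disjoint lifts to $Y_2$. The number
  and sizes of the trees $\tau_{y,j}$ do not depend on $p$. For $p$ large we
  can therefore choose, one at a time, a lift $\tilde\tau_{y,j}$ of each so
  that the chosen lifts are pairwise disjoint.

  Build a metric graph $Y$ from $Y_2$ as follows. Replace each
  $\tilde\tau_{y,j}$ by a single edge of length $\alpha_j>0$, attaching the
  exits of one color at one end and those of the other color at the other
  end. Give all remaining edges length $\epsilon>0$. Then $Y$ is homotopy
  equivalent to $Y_2$, and immersed loops correspond to immersed loops. Each
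  passage of a loop through $\tilde\tau_{y,j}$ is replaced by the new edge if
  its two exits have different colors, and by a point otherwise.

  Let $\gamma_1$ be an elevation representing a conjugate of $w_h^m$. The
  passages of $\gamma_2$ through $\tilde\tau_{y,j}$ correspond bijectively to
  those of $\gamma_1$ through $\tau_{y,j}$. Fix $j$ and let $y$ vary. The
  latter passages correspond to the $\langle w_h^m\rangle$--orbits of
  elements $g\in F$ for which $g\tau_j$ meets the axis of $w_h$. So they
  consist of $m$ copies of the passage of each line of $\LL_h$ through
  $\tau_j$. Let $d_{h,j}$ be the total number of edges in $L\cap\tau_j$,
  summed over $L\in\LL_h$. The length of $\gamma_2$ in $Y$ is then
  \[
    pm\epsilon|w_h|+m\sum_j\bigl(\alpha_jn_h(\sigma_j)-\epsilon d_{h,j}\bigr).
  \]
  The loop $\gamma_2$ represents a conjugate of $w_h^{pm}$, so we need
  \[
    \sum_j\alpha_jn_h(\sigma_j)
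    =px_h-\epsilon\Bigl(p|w_h|-\sum_jd_{h,j}\Bigr)
    \qquad\text{for all }h\in\E_u.
  \]
  These equations do not depend on the elevation. For small rational
  $\epsilon$, the right hand side is a rational point in the interior of the
  cone generated by the $(n_h(\sigma_j))_h$. So there is a solution in
  positive rationals $\alpha_j$, and the universal cover of $Y$ realizes $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:criterion}]
  The strictly balanced vectors form an open subset of a rational subspace of
  $\real^{\E}$. If there is one, there is a rational one, and (1) follows
  from Lemma~\ref{lem:realize} and Proposition~\ref{prop:equal}. Part (2) is
  Theorem~\ref{thr:obstruction} applied to finite index subgroups.
\end{proof}

\section{Random words}
\label{sec:random}

We show that the cone of a pair of long random words is very thin. Let $T$ be
the Cayley tree of a free group, of valence $D\geq4$, and put
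\[
  q=D-1,\qquad\mu_j=\frac{2}{Dq^{j-1}}.
\]
Let $w$ be cyclically reduced and not a proper power. Call $w$
\term{$(k,\delta)$--uniform} if, for all $1\leq j\leq k$, the number of
translates of its axis containing any given segment of length $j$ lies
between $(1-\delta)\mu_j|w|$ and $(1+\delta)\mu_j|w|$. This number counts the
occurrences of the label of the segment in the cyclic words $w$ and $w^{-1}$.

Fix $k$ and $\delta$. By the law of large numbers for nonbacktracking walk, a
random cyclically reduced word is $(k,\delta)$--uniform with probability
tending to one as its length grows. The conditions of
Definition~\ref{def:gofg} also hold with probability tending to one.

\begin{lemma}[Uniformity over cuts]
  \label{lem:uniform}
  For every $\eta>0$ there are $k$ and $\delta$ such that any two
  $(k,\delta)$--uniform words $w$ and $w'$ satisfy
  \[
    \frac{n_w(\sigma)}{|w|}\leq(1+\eta)\frac{n_{w'}(\sigma)}{|w'|}
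    \qquad\text{and}\qquad
    \frac{n_w(\sigma)}{|w|}\geq\frac{\mu_3}{2}|\sigma|
  \]
  for all cuts $\sigma$.
\end{lemma}

\begin{proof}
  Assume $k\geq3$ and $\delta\leq1/2$. Let $\mu(\sigma)$ be the sum of
  $\mu_j$ over all crossing segments of length $j\leq k$. By
  Lemma~\ref{lem:size}(2), $\mu(\sigma)\geq\mu_3|\sigma|$. The number of
  separated $w$--lines whose crossing segment has length at most $k$ lies
  between $(1-\delta)\mu(\sigma)|w|$ and $(1+\delta)\mu(\sigma)|w|$.

  Any other separated line meets the core $\tau$ in a segment of length at
  least $k-1$ which contains a marked vertex. So it contains a segment of
  length $k-1$ with both endpoints in $Z$, the set of vertices of $\tau$
  within distance $k-1$ of a marked vertex. Unmarked vertices have valence
  two in $\tau$. A vertex of $Z$ is therefore determined by a nearest marked
  vertex, a direction and a distance, and $|Z|\leq Dk|\sigma|$.

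  To count segments of length $k-1$ with endpoints in $Z$, fix an end of $T$.
  Starting from a suitable one of its endpoints, such a segment takes at
  least $(k-1)/2$ steps toward the end, and then moves away from it. The
  steps toward the end are forced, and each other step involves at most $q$
  choices. So there are at most $k|Z|q^{(k-1)/2}$ such segments. Each lies on
  at most $2\mu_{k-1}|w|$ lines. The number of remaining separated lines is
  thus at most
  \[
    4k^2q^{(3-k)/2}|\sigma||w|\leq\theta_k\,\mu(\sigma)|w|,
    \qquad\theta_k=4k^2q^{(3-k)/2}/\mu_3.
  \]
  Altogether
  \[
    (1-\delta)\mu(\sigma)\leq\frac{n_w(\sigma)}{|w|}
    \leq(1+\delta+\theta_k)\mu(\sigma),
  \]
  and the same holds for $w'$. Since $\theta_k\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:random}]
  The first assertion was proved after Proposition~\ref{prop:equal}. For the
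  second, let $h_1,\dotsc,h_m$ be the given cycle, with indices modulo $m$,
  and let $\Delta'$ be the graph of free groups it spans. Choose $\eta>0$
  with $(1+\eta)^m<1+\epsilon$. With probability tending to one, the
  conclusions of Lemma~\ref{lem:uniform} hold, in both orders, for the two
  words at each vertex of $\Delta'$. In that case $\Delta'$ is filling.

  Let $x$ be a balanced vector for $\Delta'$, and put $y_h=x_h/|w_h|$. Then
  \[
    y_{h_{i+1}}\geq\frac{y_{\bar h_i}}{1+\eta}
    =\frac{1}{1+\eta}\cdot\frac{|w_{h_i}|}{|w_{\bar h_i}|}\,y_{h_i}.
  \]
  Going once around the cycle gives
  $y_{h_i}\geq(1+\epsilon)(1+\eta)^{-m}y_{h_i}$ for every $i$. So $x=0$, and
  $G(\Delta')$ is not a virtual limit group by Theorem~\ref{thr:criterion}.
  It is a finitely generated subgroup of $G(\Delta)$, so neither is
  $G(\Delta)$.
\end{proof}

\section{Reading the obstruction from the boundary}
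\label{sec:boundary}

Let $\Delta$ be the graph of free groups in Theorem~\ref{thr:main}, and let
$G=G(\Delta)$. We saw in Section~\ref{sec:cuts} that $\Delta$ satisfies the
hypotheses of Theorem~\ref{thr:obstruction}. It remains to recover $\Delta$
from the topology of $\partial G$.

\begin{lemma}
  \label{lem:jsj}
  The group $G$ is one-ended, $\partial G$ is not a circle, and $J(G)$ is the
  barycentric subdivision of $B$.
\end{lemma}

\begin{proof}
  By Proposition~\ref{prop:alignment}, each $G_v$ is elliptic in every
  simplicial $G$--tree with cyclic or trivial edge stabilizers. If the edge
  stabilizers are trivial then each nontrivial elliptic element has a unique
  fixed vertex. Adjacent vertex groups intersect nontrivially, so they all
  fix the same vertex, and so does $G$. Thus $G$ is freely indecomposable,
  and it is one-ended by Stallings' theorem.

  In a closed hyperbolic surface group no nonabelian subgroup is elliptic in
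  all cyclic splittings. So $G$ is not a surface group and, being
  torsion-free, does not have circle boundary.

  The tree $B$ has cyclic edge stabilizers, and its vertex stabilizers are
  elliptic in all cyclic splittings. Hence it is a \jsj\ tree. Adjacent edges
  have stabilizers with trivial intersection, so every cylinder is a single
  edge.
\end{proof}

\begin{lemma}
  \label{lem:modeled}
  A torsion-free hyperbolic group $H$ with $\partial H$ homeomorphic to
  $\partial G$ is modeled on $\Delta$.
\end{lemma}

\begin{proof}
  Identify the two boundaries. By Theorem~\ref{thr:bowditch} and
  Lemma~\ref{lem:jsj}, $H$ acts with finite quotient on the barycentric
  subdivision of $B$. It preserves the set of vertices of infinite valence,
  so it acts on $B$, a priori with inversions. Each $H_v$ is quasiconvex,
  with limit set $\partial T_v$. The limit set attached to an edge at $v$ is
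  the pair of ends of the corresponding line of $T_v$.

  An element $g\in H$ therefore gives a homeomorphism
  $\partial T_v\to\partial T_{gv}$ which matches the lines of the two
  patterns, possibly confusing $a$--lines with $w$--lines. It takes cuts to
  cuts and preserves $n_a+n_w$. By Lemma~\ref{lem:example} it takes edge cuts
  to edge cuts. As it preserves inclusions between shadows, it is induced by
  a unique isomorphism $T_v\to T_{gv}$. By the same lemma, this isomorphism
  takes $b$--edges to $b$--edges. The $a$--lines are the lines of the pattern
  which contain no $b$--edge, so they are preserved as well. Thus $H$
  preserves the types of oriented edges of $B$, and in particular acts
  without inversions.

  Finally, $H_v$ is a hyperbolic group with boundary $\partial T_v$, so it
  acts properly and cocompactly on the space of distinct triples in
  $\partial T_v$. Taking centers of tripods is a proper equivariant
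  surjection from this space to the vertex set of $T_v$. So $H_v$ acts
  properly and cocompactly on $T_v$. It acts freely because it is
  torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
  The group $G$ is torsion-free and hyperbolic, and it is one-ended by
  Lemma~\ref{lem:jsj}. By~\cite[Theorem~1.1]{cm}, a hyperbolic group which is
  not virtually free, and which splits over cyclic subgroups with free vertex
  groups, has a boundary of conformal dimension one.

  Limit groups, and groups acting freely on $\real^n$--trees, are
  torsion-free. So the assertion about $H$ follows from
  Lemma~\ref{lem:modeled} and Theorem~\ref{thr:obstruction}. A finitely
  generated group quasi-isometric to $G$, and in particular a finite index
  subgroup of $G$, is hyperbolic with boundary homeomorphic to $\partial G$.
  This gives the last sentence of the theorem.
\end{proof}

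\begin{thebibliography}{KKS07}

\bibitem[Ago13]{agol}
Ian Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol,
D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[Bau62]{baumslag}
Gilbert Baumslag, \emph{On generalised free products}, Math. Z. \textbf{78}
(1962), 423--438.

\bibitem[BF92]{bf::combination}
Mladen Bestvina and Mark Feighn, \emph{A combination theorem for negatively
curved groups}, J. Differential Geom. \textbf{35} (1992), 85--101.

\bibitem[Bow98]{bowditch}
Brian~H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic
groups}, Acta Math. \textbf{180} (1998), 145--186.

\bibitem[CG05]{cg}
Christophe Champetier and Vincent Guirardel, \emph{Limit groups as limits of
free groups}, Israel J. Math. \textbf{146} (2005), 1--75.

\bibitem[CM11]{cashen}
Christopher~H. Cashen and Nata\v{s}a Macura, \emph{Line patterns in free
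groups}, Geom. Topol. \textbf{15} (2011), 1419--1475.

\bibitem[CM22]{cm}
Matias Carrasco and John~M. Mackay, \emph{Conformal dimension of hyperbolic
groups that split over elementary subgroups}, Invent. Math. \textbf{227}
(2022), 795--854, arXiv:2007.09030.

\bibitem[GL17]{gl}
Vincent Guirardel and Gilbert Levitt, \emph{JSJ decompositions of groups},
Ast\'erisque \textbf{395} (2017).

\bibitem[Gui04]{guirardel}
Vincent Guirardel, \emph{Limit groups and groups acting freely on
$\mathbb{R}^n$-trees}, Geom. Topol. \textbf{8} (2004), 1427--1470.

\bibitem[Hal49]{hall}
Marshall Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer.
Math. Soc. \textbf{67} (1949), 421--432.

\bibitem[Hor17]{horbez}
Camille Horbez, \emph{The boundary of the outer space of a free product},
Israel J. Math. \textbf{221} (2017), 179--234.

\bibitem[HW10]{hsu}
Tim Hsu and Daniel~T. Wise, \emph{Cubulating graphs of free groups with
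cyclic edge groups}, Amer. J. Math. \textbf{132} (2010), 1153--1188.

\bibitem[KKS07]{kks}
Vadim Kaimanovich, Ilya Kapovich, and Paul Schupp, \emph{The subadditive
ergodic theorem and generic stretching factors for free group automorphisms},
Israel J. Math. \textbf{157} (2007), 1--46.

\bibitem[KM98]{km}
Olga Kharlampovich and Alexei Myasnikov, \emph{Irreducible affine varieties
over a free group. II}, J. Algebra \textbf{200} (1998), 517--570.

\bibitem[Lou08]{louder}
Larsen Louder, \emph{Krull dimension for limit groups II: aligning JSJ
decompositions}, 2008, arXiv:0805.1935.

\bibitem[Sel01]{sela}
Zlil Sela, \emph{Diophantine geometry over groups. I. Makanin--Razborov
diagrams}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{93} (2001),
31--105.

\bibitem[Wis00]{wise::figure8}
Daniel~T. Wise, \emph{Subgroup separability of graphs of free groups with
cyclic edge groups}, Q. J. Math. \textbf{51} (2000), 107--129.

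\bibitem[Wis19]{wise::virtual}
Daniel~T. Wise, \emph{Virtual limit groups}, 2019; cited after~\cite{cm}.

\end{thebibliography}

\end{document}
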